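\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{H\arabic{hyp}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Gib}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
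\DeclareMathOperator{\re}{Re}

\title{Sharp global stability and global exchange of stability for
multi-species aggregation-diffusion systems on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$-species aggregation-diffusion systems on the one-dimensional torus with kernels of bounded variation. We prove that the homogeneous state is the only stationary state, and attracts every solution when the interactions are reciprocal, provided the Ces\`aro means of an explicit Fourier sequence do not exceed one. For many kernels this condition holds all the way to the linear stability threshold, the threshold included. This answers a question of Carrillo \& Salmaniw and proves, for kernels of bounded variation, a conjecture of Mun \& Rosenzweig. We then show that the exchange of stability at such a threshold is global in phase space: just beyond it there is exactly one pattern up to translation, and an open dense set of initial data converges exponentially to its translates. The main tool is an inequality derived from the Szeg\H{o} factorisation of a density. As an application, we find the exact region of global stability for any number of mutually adhesive populations with a top-hat kernel whose radius is between one sixth and one third of the period. The lower bound on the radius is optimal.
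\end{abstract}

\noindent\textbf{Keywords:} aggregation-diffusion systems $\cdot$ global asymptotic stability $\cdot$ exchange of stability $\cdot$ Lebedev--Milin inequality $\cdot$ top-hat kernel

\noindent\textbf{MSC:} 35B32 $\cdot$ 35B40 $\cdot$ 35Q92 $\cdot$ 35R09

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:system}
\partial_t u_i=\partial_x\Big(\sigma_i\,\partial_x u_i+u_i\sum_{j=1}^n\partial_x(W_{ij}*u_j)\Big),\qquad i=1,\dots,n,
\end{equation}
on the torus $\T=\R/L\Z$. Each $u_i$ is a probability density with diffusivity $\sigma_i>0$. The kernel $W_{ij}$, into which we absorb the interaction strength, describes how population $i$ responds to population $j$. Such systems model cell adhesion and animal movement \cite{PHP}, often with a discontinuous top-hat kernel. Their well-posedness for irregular kernels is studied in \cite{CSS}.

The homogeneous state $\bu_\infty=(L^{-1},\dots,L^{-1})$ is always stationary. Fourier analysis decides whether it is linearly stable, and bifurcation theory describes the small patterns that appear when stability is lost. Neither excludes large stationary states, and neither gives information on large initial data. Our aim is to identify when the local picture describes all of the dynamics. Throughout, we write
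\[
\widehat W(k)=\frac1L\int_\T W(x)e^{-2\pi ikx/L}\dx .
\]

\subsection{The scalar equation}

For $n=1$ and an even kernel $W$, put $\mu_k=-\widehat W(k)/\sigma$. Linear stability means that $\mu_k<1$ for all $k\ge1$. Carrillo, Gvalani, Pavliotis \& Schlichting \cite{CGPS} proved global stability under smallness conditions on derivatives of $W$, and constructed bifurcating branches by the theorem of Crandall \& Rabinowitz \cite{CR}. These branches are analysed further in \cite{BBR}. For the single-mode Kuramoto kernel the global dynamics are well understood \cite{GPP}. For kernels with many modes, the strongest general result that we know is the following, which we state for bounded kernels.

\begin{theorem}[Minimisers and stationary states, scalar case \cite{MR}]\label{thm:MR}
Suppose that $W$ is even and $L/\ell$-periodic, that $\mu_\ell>0$, and that $k\mu_k\le\ell\mu_\ell$ for all $k\ge1$. Then $u_\infty$ is the unique minimiser of the free energy if and only if $\mu_\ell\le1$. It is the unique stationary state if $\mu_\ell\le\frac12$.
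\end{theorem}

The proof uses the Lebedev--Milin inequality. Mun \& Rosenzweig conjecture in \cite{MR} that uniqueness of the stationary state, which is what global convergence requires, holds for all $\mu_\ell\le1$.

\subsection{The multi-species system}

Carrillo \& Salmaniw \cite{CS} treat two species with equal diffusivities and a symmetric cross-interaction. They prove global stability for kernels in $W^{2,\infty}$ with small second derivatives \cite[Theorem 2.1]{CS}, and leave open whether bounded variation suffices. Their bifurcation analysis concerns even kernels of bounded variation of the form
\begin{equation}\label{eq:two}
W_{ij}=A_{ij}W,\qquad A=\begin{pmatrix}\chi_1\alpha_1&\gamma\\ \gamma&\chi_2\alpha_2\end{pmatrix},\qquad \chi_i=\pm1 .
\end{equation}
They find the branches of even solutions that bifurcate as $\alpha_1$ or $\gamma$ varies \cite[Theorems 2.6 and 2.9]{CS}. They also prove a local exchange of stability at the first bifurcation when the branch bends towards the unstable side \cite[Theorems 2.7 and 2.10]{CS}. Gess \& Nikolaev \cite{GN} study antisymmetric cross-interactions, where the first bifurcation is of Hopf type. Their global stability result again needs small second derivatives.

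We improve on these results as follows.
\begin{itemize}
\item \textbf{Global asymptotic stability.} We replace the smallness conditions by a single Fourier condition, $\kappa\le1$, valid for any number of species and for kernels of bounded variation (Theorem \ref{thm:global}). For many kernels it is also necessary.
\item \textbf{Uniqueness of stationary states.} The same theorem closes the gap in Theorem \ref{thm:MR} for kernels of bounded variation. It also weakens the pointwise bound on $k\mu_k$ to a bound on averages, which is what the top-hat kernel requires.
\item \textbf{Non-reciprocal interactions.} A related condition gives exponential convergence with no symmetry assumption (Theorem \ref{thm:nonrec}).
\item \textbf{Exchange of stability.} If $\kappa\le1$ at a simple bifurcation point, the branch is supercritical, it contains every non-homogeneous stationary state up to translation, and it attracts an open dense set of initial data (Theorem \ref{thm:exchange}).
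\end{itemize}

The main idea is to test the stationary equation with the half-Laplacian of the density. After writing the density as $|f|^2$, with $f$ holomorphic in the disc, the term coming from diffusion controls every Fourier mode through a tail sum of the coefficients of $f$. These tails decrease, so only partial sums of $k\mu_k$ matter.

The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} fixes notation and collects facts about the flow, and Section \ref{sec:ineq} contains the functional inequalities. Global stability is proved in Section \ref{sec:GAS}, the bifurcation results in Section \ref{sec:bif}, and the results for the top-hat kernel in Section \ref{sec:tophat}. The Appendix treats well-posedness.

\section{Statement of main results}\label{sec:results}

We use two hypotheses. The normalisation in the first is harmless, since adding a constant to a kernel does not change \eqref{eq:system}.

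\begin{hyp}\label{H1}
Each $W_{ij}$ is real, belongs to ${\rm BV}(\T)$, and has zero mean.
\end{hyp}
\begin{hyp}[Detailed balance]\label{H2}
The kernels are even, and there are $\pi_i>0$ such that $\pi_iW_{ij}=\pi_jW_{ji}$ for all $i,j$.
\end{hyp}

Initial data and stationary states are taken in
\[
X=\Big\{\bu\in H^1(\T)^n:\ u_i>0,\ \int_\T u_i\dx=1\Big\},
\]
with the topology of $H^1$. Fix weights $p_i>0$ and set $\ip ab=\sum_ip_ia_i\overline{b_i}$ on $\mathbb C^n$. Under \ref{H2} we always choose $p_i=\pi_i\sigma_i$; otherwise the weights are arbitrary. Define
\[
M(k)=\big(-\widehat W_{ij}(k)/\sigma_i\big)_{i,j=1}^n,\qquad
\mu_k=\max_{\ip aa=1}\re\ip{M(k)a}a,\qquad \mu_k^+=\max\{\mu_k,0\}.
\]
Under \ref{H2}, the matrix $M(k)$ is real and self-adjoint, $\mu_k$ is its largest eigenvalue, and $\bu_\infty$ is linearly stable exactly when $\mu_k<1$ for all $k\geq1$. Our criterion involves the quantity
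\begin{equation}\label{eq:kappa}
\kappa:=\sup_{m\ge1}\ \frac1m\sum_{k=1}^mk\,\mu_k^+ .
\end{equation}
It satisfies $\sup_k\mu_k^+\le\kappa\le\sup_kk\mu_k^+$, and it is finite because $|\widehat W(k)|\le\norm{DW}_{\rm TV}/(2\pi k)$. The relative entropy with weights $q_i>0$ and, under \ref{H2}, the free energy are
\[
\Ent_q(\bu)=\sum_iq_i\int_\T u_i\log(Lu_i)\dx,\qquad
\F(\bu)=\Ent_p(\bu)+\frac12\sum_{i,j}\pi_i\int_\T u_i\,W_{ij}*u_j\dx .
\]
Both vanish at $\bu_\infty$.

\begin{theorem}[Global asymptotic stability of the homogeneous state]\label{thm:global}
Assume \ref{H1}. If $\kappa\le1$, then $\bu_\infty$ is the only stationary state of \eqref{eq:system}. If \ref{H2} holds as well, then we have the following.
\begin{enumerate}
\item If $\kappa\le1$, every solution converges to $\bu_\infty$ in $H^1$, and $\bu_\infty$ is the unique minimiser of $\F$ on $X$.
\item If $\kappa<1$, every solution satisfies
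\[
\Ent_p(\bu(t))\le\frac{C}{1-\kappa}\,e^{-c(1-\kappa)^2t}\,\Ent_p(\bu(0)),\qquad t\ge0,
\]
where $c,C>0$ depend only on $n$, $L$, $\sigma_i$, $\pi_i$ and the total variations of the kernels.
\item If $\mu_k>1$ for some $k$, there is a non-homogeneous stationary state.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Whenever $\kappa=\sup_k\mu_k$, the theorem is sharp: under \ref{H2}, every solution converges to $\bu_\infty$ if and only if $\sup_k\mu_k\le1$.
\item In the setting of Theorem \ref{thm:MR}, only multiples of $\ell$ contribute to \eqref{eq:kappa}, and each contributes at most $\ell\mu_\ell$. Hence $\kappa=\mu_\ell$, which proves the conjecture of \cite{MR} for kernels of bounded variation. This covers the Doi--Onsager model, and the noisy transformer and Hegselmann--Krause models in the ranges where \cite{MR} finds a continuous transition.
\end{itemize}
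\end{remark}

Without detailed balance there is no free energy. In that case we use
\[
\widetilde\kappa:=\sup_{j\ge1}\ \frac1{j^2}\Big(\sum_{k=1}^{2j-1}k^2\mu_k^++2j^2\mu_{2j}^+\Big)\le2\sup_kk\mu_k^+ .
\]

\begin{theorem}[Global asymptotic stability, non-reciprocal case]\label{thm:nonrec}
Assume \ref{H1} and $\widetilde\kappa<1$, and put $q_i=p_i/\sigma_i$. Then every solution is global, and
\[
\Ent_q(\bu(t))\le\exp\Big(-\frac{8\pi^2}{L^2}(1-\widetilde\kappa)\,t\min_i\sigma_i\Big)\Ent_q(\bu(0)),\qquad t\ge0.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Both theorems apply when the total variations of the kernels are small. This answers the question left open in \cite{CS}.
\item The hypothesis of \cite[Theorem 2.1]{CS} is $g<1$, where
\[
g=\frac{L^2}{2\pi^2\sigma}\Big(\gamma\norm{W_{xx}}_\infty+\max_i\alpha_i\norm{(W_i)_{xx}}_\infty\Big),
\]
and the rate obtained there is $4\pi^2\sigma(1-g)/L^2$. An even function $h$ satisfies $|\widehat h(k)|\le\frac2\pi\norm h_\infty$. Therefore $k^2\mu_k\le g/\pi$, so that $\kappa\le g/\pi$ and $\widetilde\kappa\le3g/(2\pi)$. Theorem \ref{thm:nonrec} thus contains that result, with at least twice the rate. Antisymmetric cross-interactions do not contribute to $\mu_k$, and the same computation recovers the entropy decay in \cite{GN}.
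\end{itemize}
\end{remark}

We turn to bifurcations. Let $W_{ij}=W_{ij}^0+\nu W_{ij}^1$, where both families satisfy \ref{H1} and \ref{H2} with the same $\pi_i$. We call $\nu_*$ a \textbf{\textit{simple bifurcation point}} with wavenumber $\ell\geq1$ if, at $\nu=\nu_*$:
\begin{enumerate}[i.)]
\item $1$ is a simple eigenvalue of $M(\ell)$, with unit eigenvector $v\in\R^n$;
\item $1$ is not an eigenvalue of $M(k)$ for any $k\ge1$ with $k\ne\ell$;
\item $d:=\ip{\partial_\nu M(\ell)v}v>0$.
\end{enumerate}
If $d<0$, we reverse the sign of $\nu$. We first record the local picture, a routine extension of \cite[Theorems 2.6 and 2.9]{CS}. Powers of vectors are taken componentwise.

\begin{proposition}[Local bifurcation]\label{prop:local}
Let $\nu_*$ be a simple bifurcation point. Near $(\bu_\infty,\nu_*)$, the non-homogeneous stationary states are exactly the translates of the members of an analytic curve
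\[
\bu_s=\frac1L\Big(\one+s\,v\cos\frac{2\pi\ell x}L+O(s^2)\Big),\qquad\nu=\Gamma(s^2),\qquad0<s<s_0 .
\]
The function $\Gamma$ is analytic near $0$, with $\Gamma(0)=\nu_*$ and
\begin{equation}\label{eq:direction}
\Gamma'(0)=\frac1{8d}\big\langle\big(2I-(I-M(2\ell))^{-1}\big)v^2,\,v^2\big\rangle .
\end{equation}
\end{proposition}

\begin{theorem}[Global exchange of stability]\label{thm:exchange}
Let $\nu_*$ be a simple bifurcation point at which $\kappa\le1$ or, more generally, at which $\bu_\infty$ is the only stationary state. Then the branch is supercritical, even if $\Gamma'(0)=0$, and there is $\delta>0$ such that the following hold.
\begin{enumerate}
\item For $\nu_*-\delta<\nu\le\nu_*$, every solution converges to $\bu_\infty$ in $H^1$.
\item For $\nu_*<\nu<\nu_*+\delta$, the stationary states are $\bu_\infty$ and the set $\Orb_\nu$ of translates of a single state $\bu_s$. The minimisers of $\F$ on $X$ are exactly the elements of $\Orb_\nu$.
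\item For $\nu_*<\nu<\nu_*+\delta$, every solution converges in $H^1$, either to $\bu_\infty$ or, exponentially fast, to one element of $\Orb_\nu$. The second alternative holds on an open and dense subset of $X$, which contains every $\bu(0)\ne\bu_\infty$ with $\F(\bu(0))\le0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:exchange}\leavevmode
\begin{itemize}
\item Suppose that $\kappa\le1$ and $\mu_\ell=1$. Then \eqref{eq:kappa} gives $\mu_k\le0$ for $k<\ell$ and $k\mu_k\le k-\ell$ for $k>\ell$. So ii.) is automatic.
\item For the two-species system \eqref{eq:two} with $\gamma\ne0$, the eigenvalues of $A$ are simple and $v_1v_2\ne0$. Hence i.) and iii.) are automatic too, for $\nu=\pm\alpha_1$ or $\nu=\pm\gamma$. The local exchange of stability in \cite[Theorems 2.7 and 2.10]{CS} is therefore global at every point of critical stability where $\kappa\le1$.
\item For $n=1$ and $\mu_1=1$, the term $m=2$ in \eqref{eq:kappa} requires $\mu_2\le\frac12$. This cannot be relaxed, since \eqref{eq:direction} is negative for $\frac12<\mu_2<1$. We do not claim that $\kappa\le1$ is necessary in general, and our $\delta$ is not explicit.
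\end{itemize}
\end{remark}

\subsection{The top-hat kernel \& an application to cell-cell adhesion}

Let $W$ be the attractive top-hat kernel $-\frac1{2R}\mathbb I_{[-R,R]}$, shifted to have zero mean, where $0<R<L/2$. Take $\sigma_i=\sigma$ and $W_{ij}=A_{ij}W$ for a real symmetric $n\times n$ matrix $A$. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalues of $A$, assume that $\lambda_+>0$, and set
\[
\alpha^*=\frac{2\pi R\,\sigma}{\sin(2\pi R/L)} .
\]

\begin{corollary}[Exact region of global stability]\label{cor:tophat}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $L/6\le R\le L/3$ and $\lambda_-\ge-\lambda_+$;
\item $L/6\le R\le5L/12$ and $\lambda_-\ge0$.
\end{enumerate}
Then $\kappa=\mu_1=\lambda_+/\alpha^*$, so every solution converges to $\bu_\infty$ if and only if $\lambda_+\le\alpha^*$. If $\lambda_+=\alpha^*$ is a simple eigenvalue, then Theorem \ref{thm:exchange} applies, with $\ell=1$, along every line of symmetric matrices through $A$ on which $\lambda_+$ has non-zero derivative.

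For every $R<L/6$, there is a $2\times2$ matrix $A$ with positive entries and $\lambda_+<\alpha^*$ for which a non-homogeneous stationary state exists.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item By the Perron--Frobenius theorem, $\lambda_-\ge-\lambda_+$ for every purely adhesive system, that is, whenever all $A_{ij}\geq0$. For two species this condition reads $A_{11}+A_{22}\ge0$, and the region of global stability is
\[
A_{11},A_{22}\le\alpha^*,\qquad A_{12}^2\le(\alpha^*-A_{11})(\alpha^*-A_{22}).
\]
Just outside it, generic solutions converge to an in-phase pattern if $A_{12}>0$, and to a segregated pattern if $A_{12}<0$.
\item The values $L=2\pi$, $R=1.25$ used in \cite[Section 2.1]{CS} fall under (a). Since $\lambda_+$ increases with the entries of a non-negative matrix, lowering an adhesion strength cannot destabilise $\bu_\infty$ for this kernel. We have not been able to reconcile this with the out-of-phase branch described there.
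\item If $R/L$ is irrational, then $\sup_kk\mu_k\geq\mu_1/\sin(2\pi R/L)>\mu_1$. So Theorem \ref{thm:MR} does not apply, even for $n=1$. We leave open the case $R>5L/12$.
\item Theorem \ref{thm:nonrec} can also be sharp. Take $R=L/4$ and the non-reciprocal matrix $A=\left(\begin{smallmatrix}\alpha&\gamma\\-\gamma&\alpha\end{smallmatrix}\right)$ with $\alpha>0$. Then $k^2\mu_k^+$ equals $k\alpha/\alpha^*$ for $k\equiv1\pmod4$ and vanishes otherwise, so $\widetilde\kappa=\alpha/\alpha^*$. Global stability holds for all $\alpha<\alpha^*$, which is the whole range of linear stability.
\end{itemize}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We replace $x$ by $2\pi x/L$, $t$ by $4\pi^2t/L^2$, and $\bu$ by $\rho=L\bu$. From now on $\T=\R/2\pi\Z$, the symbol $\int$ denotes the average over $\T$, and a prime denotes $\partial_x$. The homogeneous state becomes $\one=(1,\dots,1)$, and we keep the notation $X$, $\Ent_q$, $\F$. Products and functions of vectors are taken componentwise.

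Let $\Sigma={\rm diag}(\sigma_i)$, and let $K$ be the Fourier multiplier with symbol $M(k)$. Then \eqref{eq:system} reads
\begin{equation}\label{eq:rho}
\partial_t\rho=\Sigma\big(\rho'-\rho\,(K\rho)'\big)' .
\end{equation}
We write $(f,g)=\sum_ip_i\int f_ig_i$ and $\norm f^2=(f,f)$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $n$, $\sigma_i$, $p_i$ and the total variations of the kernels. By \ref{H1} and Young's inequality for measures, $K\one=0$ and
\begin{equation}\label{eq:K}
\norm{Kf}_\infty\le C\norm f_1,\qquad\norm{(Kf)'}_r\le C\norm f_r\quad(1\le r\le\infty),\qquad|kM(k)|\le C .
\end{equation}
As in \cite{CGPS,CS}, we use the map
\[
(\Gib\rho)_i=\frac{e^{(K\rho)_i}}{\int e^{(K\rho)_i}},\qquad\text{which satisfies}\qquad c\le(\Gib\rho)_i\le C\quad\text{for }\rho\in X.
\]
If $\rho\in X$ is stationary, then $\rho_i'-\rho_i(K\rho)_i'$ is constant. Dividing by $\rho_i$ and integrating shows that the constant is zero. Hence
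\begin{equation}\label{eq:stat}
\rho\text{ is stationary}\iff\rho=\Gib\rho\iff\widehat{\log\rho}(k)=M(k)\widehat\rho(k)\ \text{ for all }k\ge1 .
\end{equation}
Differentiating $\rho=\Gib\rho$ twice and using \eqref{eq:K}, we see that all stationary states obey $\norm\rho_{H^2}\le C$.

The next lemma is proved in the Appendix.

\begin{lemma}[Well-posedness]\label{lem:wp}
Assume \ref{H1}. Each $\rho^0\in X$ generates a unique maximal solution $\rho(t)=\Phi_t(\rho^0)$ of \eqref{eq:rho} that is continuous with values in $X$. It is smooth for $t>0$. The map $\Phi_t$ is $C^1$, and its derivative solves the linearised equation. If the entropy of $\rho(t)$ stays bounded, then the solution is global and $\sup_{t\ge1}\norm{\rho(t)}_{H^{3/2}}<\infty$.
\end{lemma}

Under \ref{H2}, the operator $K$ is symmetric for $(\cdot,\cdot)$, and $\F(\rho)=\Ent_p(\rho)-\frac12(\rho,K\rho)$. Along solutions,
\begin{equation}\label{eq:diss}
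\ddt\F(\rho)=-\D(\rho),\qquad\D(\rho):=\sum_ip_i\sigma_i\int\rho_i\,\big|(\log\rho-K\rho)_i'\big|^2 .
\end{equation}
Since $|(\rho,K\rho)|\le C$, the entropy stays bounded and Lemma \ref{lem:wp} applies. Moreover $\norm{\partial_t\rho}_{H^{-1}}^2\le C\norm\rho_\infty\D(\rho)$. So, with $C'$ depending on the solution,
\begin{equation}\label{eq:speed}
\norm{\rho(t)-\rho(s)}_{H^{-1}}^2\le C'\big(\F(\rho(s))-\F(\rho(t))\big),\qquad s\le t\le s+1 .
\end{equation}

\begin{lemma}[Limit sets]\label{lem:limit}
Assume \ref{H1} and \ref{H2}.
\begin{enumerate}[(i)]
\item $\norm{\rho-\Gib\rho}_\infty^2\le C\,\D(\rho)$ for every $\rho\in X$.
\item Every solution approaches its $\omega$-limit set in $H^1$. This set is non-empty, compact and connected, and it consists of stationary states.
\item If $\mu_k>1$ for some $k$, then there is a stationary state with $\F<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
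(i) Put $h=\rho_i/(\Gib\rho)_i$. The numerator and denominator have the same mean, so $h=1$ at some point. Also $h\le C\rho_i$ and $(\log h)'=(\log\rho-K\rho)_i'$. Therefore
\[
\norm{h-1}_\infty\le2\pi\int h\,|(\log h)'|\le C\int\rho_i|(\log h)'|\le C\,\D(\rho)^{1/2}.
\]
Multiplying by the bounded function $(\Gib\rho)_i$ gives the claim.

(ii) The orbit is precompact in $H^1$ by Lemma \ref{lem:wp}, so only the last assertion needs proof. Suppose that $\rho(t_j)\to\rho^*$ with $t_j\to\infty$. Since $\F$ is bounded below, $\D(\rho(t))$ is integrable in time. We can thus choose $s_j\in[t_j,t_j+1]$ with $\D(\rho(s_j))\to0$. By \eqref{eq:speed} and precompactness, $\rho(s_j)\to\rho^*$ in $H^1$. Part (i) gives $\rho^*=\Gib\rho^*$.

(iii) Let $a$ be a real unit eigenvector for $\mu_k$. Then
\[
\F(\one+\varepsilon a\cos kx)=\tfrac14\varepsilon^2(1-\mu_k)+O(\varepsilon^3),
\]
which is negative for small $\varepsilon>0$. Apply (ii) to this initial datum.
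\end{proof}

\section{Functional inequalities}\label{sec:ineq}

In this section $\rho\in H^1(\T)$ is a single positive function with $\int\rho=1$. Let $\Lambda$ be the multiplier with symbol $|k|$, and define
\[
J(\rho)=\frac12\int\rho\,\Lambda\log\rho=\re\sum_{k\ge1}k\,\widehat{\log\rho}(k)\,\overline{\widehat\rho(k)} .
\]
For $z\in\mathbb C$ with $|z|<1$, let $P_z(x)=(1-|z|^2)/|1-ze^{ix}|^2$ be the Poisson kernel. It satisfies
\begin{equation}\label{eq:poisson}
\widehat{P_z}(j)=z^j,\qquad\widehat{\log P_z}(j)=z^j/j\quad(j\ge1),\qquad\max P_z=\frac{1+|z|}{1-|z|}.
\end{equation}

\begin{proposition}[Main inequality]\label{prop:main}
Let $b_k\ge0$ satisfy $B_m:=\sum_{k=1}^mb_k\le m$ for every $m\ge1$. Then
\begin{equation}\label{eq:main}
\sum_{k\ge1}b_k|\widehat\rho(k)|^2\le J(\rho).
\end{equation}
If equality holds and $\rho\not\equiv1$, then $\rho(x)=P_z(\ell x)$ for some $0<|z|<1$, where $\ell=\min\{k:b_k>0\}$.
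\end{proposition}

\begin{proof}
\textbf{Step 1: Factorisation.} Let $\psi=\log\rho$, and set
\[
\Psi=\tfrac12\widehat\psi(0)+\sum_{k\ge1}\widehat\psi(k)e^{ikx},\qquad f=e^\Psi .
\]
Since $H^1(\T)$ is a Banach algebra, $f$ belongs to $H^1$ and has the form $f=\sum_{j\ge0}f_je^{ijx}$. Since $\Psi+\overline\Psi=\psi$, we have $|f|^2=\rho$. In particular $\sum_j|f_j|^2=1$. From $f'=f\Psi'$ we obtain
\[
\sum_{m\ge1}m|f_m|^2=-i\int\overline f f'=-i\int\rho\,\Psi'=\sum_{k\ge1}k\,\widehat\psi(k)\overline{\widehat\rho(k)} .
\]
The left-hand side is real, so it equals $J(\rho)$.

\textbf{Step 2: Tail bound.} For $k\ge1$ we have $\widehat\rho(k)=\sum_{j\ge0}f_{j+k}\overline{f_j}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
|\widehat\rho(k)|^2\le\tau_k:=\sum_{m\ge k}|f_m|^2 .
\end{equation}
Exchanging the order of summation yields $\sum_kb_k\tau_k=\sum_mB_m|f_m|^2$. Hence
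\begin{equation}\label{eq:deficit}
J(\rho)-\sum_{k\ge1}b_k|\widehat\rho(k)|^2=\sum_{m\ge1}(m-B_m)|f_m|^2+\sum_{k\ge1}b_k\big(\tau_k-|\widehat\rho(k)|^2\big).
\end{equation}
Every term on the right is non-negative, which proves \eqref{eq:main}.

\textbf{Step 3: Equality.} Suppose that \eqref{eq:deficit} vanishes and $\rho\not\equiv1$. Then $J(\rho)>0$, so some $b_k$ is positive and $\ell$ is well defined. For $0<m<\ell$ we have $B_m=0$, and therefore $f_m=0$. Since $b_\ell>0$, equality holds in \eqref{eq:tail} for $k=\ell$. Thus there is $z\in\mathbb C$ with $f_{j+\ell}=zf_j$ for all $j\ge0$. Square summability forces $|z|<1$, and $f=f_0/(1-ze^{i\ell x})$. Hence $\rho=P_z(\ell x)$, and $z\neq0$ because $\rho\not\equiv1$.
\end{proof}

\begin{remark}
The function $f$ is the classical Szeg\H{o} outer factor of $\rho$, and \eqref{eq:tail} is a familiar bound in linear prediction. Written in terms of $f$, the case $b_k\equiv1$ of \eqref{eq:main} is a known sharp inequality on the Hardy space. G\'erard \& Lenzmann \cite{GL} used it on the line, and Badreddine \cite{Bad} on the torus, to study derivative Schr\"odinger equations. We add the weights $b_k$ and the link with \eqref{eq:stat}.
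\end{remark}

Integrating along a flow, as in \cite{CCL}, turns \eqref{eq:main} into an entropy inequality. For $b_k\equiv1$ the result is the dual Lebedev--Milin inequality used in \cite{MR}.

\begin{corollary}\label{cor:entropy}
For $b_k$ as in Proposition \ref{prop:main}, we have $\displaystyle\sum_{k\ge1}\frac{b_k}k|\widehat\rho(k)|^2\le\int\rho\log\rho$.
\end{corollary}

\begin{proof}
Let $\rho^t=e^{-t\Lambda}\rho$. It is positive, has mean one, and converges uniformly to $\rho$ as $t\to0$ and to $1$ as $t\to\infty$. Since $\ddt\int\rho^t\log\rho^t=-2J(\rho^t)$, we get
\[
\int\rho\log\rho=2\int_0^\infty J(\rho^t)\,{\rm d}t\ge2\int_0^\infty\sum_{k\ge1}b_ke^{-2kt}|\widehat\rho(k)|^2\,{\rm d}t=\sum_{k\ge1}\frac{b_k}k|\widehat\rho(k)|^2 .\qedhere
\]
\end{proof}

A similar argument applies to the Fisher information $\mathcal I(\rho)=\int|\rho'|^2/\rho$.

\begin{lemma}\label{lem:fisher}
We have $2\sum_{k\ge1}k^2\mu_k^+|\widehat\rho(k)|^2\le\widetilde\kappa\,\mathcal I(\rho)$.
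\end{lemma}

\begin{proof}
Let $\phi_j$, $j\in\Z$, be the Fourier coefficients of the real function $\sqrt\rho$. Then $\sum_j|\phi_j|^2=1$ and $\mathcal I(\rho)=8\sum_{j\ge1}j^2|\phi_j|^2$. Let $w_{jk}$ equal $1$, $\frac12$ or $0$ according as $2j>k$, $2j=k$ or $2j<k$. By the symmetry $j\leftrightarrow k-j$,
\[
\widehat\rho(k)=\sum_{j\in\Z}\phi_j\phi_{k-j}=2\sum_{j\ge1}w_{jk}\phi_j\phi_{k-j},\qquad k\geq1 .
\]
The Cauchy--Schwarz inequality gives $|\widehat\rho(k)|^2\le4\sum_{j\ge1}w_{jk}|\phi_j|^2$. Multiply by $2k^2\mu_k^+$, sum over $k$, and use that $\sum_{k\geq1}w_{jk}k^2\mu_k^+\le\widetilde\kappa j^2$ by the definition of $\widetilde\kappa$.
\end{proof}

\section{Global asymptotic stability}\label{sec:GAS}

For $\rho\in X$, set $\mathcal J(\rho)=\sum_ip_iJ(\rho_i)$ and $|\widehat\rho(k)|^2=\ip{\widehat\rho(k)}{\widehat\rho(k)}$. We apply Proposition \ref{prop:main} and Corollary \ref{cor:entropy} to each component with $b_k=k\mu_k^+/\kappa$, the case $\kappa=0$ being trivial. We also apply Proposition \ref{prop:main} with $b_k\equiv1$. This gives
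\begin{equation}\label{eq:three}
\sum_{k\ge1}k\mu_k^+|\widehat\rho(k)|^2\le\kappa\,\mathcal J(\rho),\qquad
\sum_{k\ge1}\mu_k^+|\widehat\rho(k)|^2\le\kappa\,\Ent_p(\rho),\qquad
\tfrac12\norm{\rho-\one}^2\le\mathcal J(\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\textbf{Step 1: Uniqueness.} Assume \ref{H1} and $\kappa\le1$, and let $\rho$ be stationary. The sequence $b_k=k\mu_k^+$ is admissible in Proposition \ref{prop:main}. By \eqref{eq:stat},
\[
\mathcal J(\rho)=\sum_{k\ge1}k\re\ip{M(k)\widehat\rho(k)}{\widehat\rho(k)}\le\sum_ip_i\sum_{k\ge1}b_k|\widehat\rho_i(k)|^2\le\mathcal J(\rho).
\]
So every component gives equality in \eqref{eq:main}. Suppose that $\rho\ne\one$. Then $\rho_i=P_{z_i}(\ell x)$ for all $i$, with the same $\ell$ and with $r_0:=\max_i|z_i|\in(0,1)$.

For $0<r<1/r_0$, define $\rho^{(r)}_i=P_{rz_i}(\ell x)$. By \eqref{eq:poisson}, passing from $\rho$ to $\rho^{(r)}$ multiplies both $\widehat\rho(j\ell)$ and $\widehat{\log\rho}(j\ell)$ by $r^j$, while all other positive modes remain zero. Hence $\rho^{(r)}$ also satisfies \eqref{eq:stat}. But $\norm{\rho^{(r)}}_\infty\to\infty$ as $r\uparrow1/r_0$, whereas stationary states are uniformly bounded. This contradiction shows that $\rho=\one$.

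\textbf{Step 2: Convergence.} From now on assume \ref{H2} as well. If $\kappa\le1$, then Step 1 and Lemma \ref{lem:limit}(ii) show that every solution converges to $\one$. By \eqref{eq:diss}, $\F(\rho^0)\ge\F(\one)=0$ for every $\rho^0\in X$. Equality forces $\D\equiv0$ along the solution, so that $\rho^0$ is stationary and equals $\one$. This proves part 1. Part 3 is Lemma \ref{lem:limit}(iii).

\textbf{Step 3: Exponential decay.} Let $\kappa<1$ and $\rho\in X$, and put $g=\Gib\rho\in X$. For $k\ge1$,
\[
\widehat{\log g}(k)=M(k)\widehat g(k)+M(k)\big(\widehat\rho(k)-\widehat g(k)\big).
\]
The first inequality in \eqref{eq:three} and the bound $|kM(k)|\le C$ therefore give
\[
\mathcal J(g)\le\kappa\,\mathcal J(g)+C\norm{\rho-g}\,\norm{g-\one}.
\]
By the third inequality in \eqref{eq:three}, it follows that $(1-\kappa)\norm{g-\one}\le C\norm{\rho-g}$. Together with Lemma \ref{lem:limit}(i), this yields
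\[
(1-\kappa)^2\norm{\rho-\one}^2\le C\,\D(\rho).
\]
Since $\int\rho_i\log\rho_i\le\int(\rho_i-1)^2$, we have $\F(\rho)\le C\norm{\rho-\one}^2$. Hence $\D\ge c(1-\kappa)^2\F$ on $X$, and \eqref{eq:diss} gives
\[
\F(\rho(t))\le e^{-c(1-\kappa)^2t}\F(\rho(0)).
\]

It remains to compare $\F$ with the entropy. The second inequality in \eqref{eq:three} gives
\[
\tfrac12(\rho,K\rho)=\sum_{k\ge1}\ip{M(k)\widehat\rho(k)}{\widehat\rho(k)}\le\kappa\,\Ent_p(\rho).
\]
By \eqref{eq:K} and Pinsker's inequality, $|(\rho,K\rho)|\le C\norm{\rho-\one}_1^2\le C\Ent_p(\rho)$. Thus $(1-\kappa)\Ent_p\le\F\le C\Ent_p$, and part 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonrec}]
By \eqref{eq:rho} and Lemma \ref{lem:fisher},
\[
\ddt\Ent_q(\rho)=-\sum_ip_i\mathcal I(\rho_i)+2\sum_{k\ge1}k^2\re\ip{M(k)\widehat\rho(k)}{\widehat\rho(k)}\le-(1-\widetilde\kappa)\sum_ip_i\mathcal I(\rho_i).
\]
The logarithmic Sobolev inequality on the circle \cite{Wei} states that $2\int\rho_i\log\rho_i\le\mathcal I(\rho_i)$. The right-hand side above is therefore at most $-2(1-\widetilde\kappa)(\min_i\sigma_i)\Ent_q(\rho)$. In particular the entropy is bounded, so the solution is global by Lemma \ref{lem:wp}. We conclude by Gr\"onwall's inequality and by undoing the rescaling of time.
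\end{proof}

\section{Bifurcation analysis}\label{sec:bif}

Let $E$ be the space of functions in $H^1(\T)^n$ whose components have zero mean, and let $\Pi$ subtract the mean. By \eqref{eq:stat}, $\rho=\one+\eta$ is stationary exactly when
\[
G(\eta,\nu):=\Pi\log(\one+\eta)-K_\nu\eta=0 .
\]
The map $G$ takes values in $E$. It is real analytic where $\one+\eta>0$, and it commutes with translations and with the reflection $x\mapsto-x$.

\subsection{The local branch}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The operator $D_\eta G(0,\nu_*)=I-K_{\nu_*}$ is a compact perturbation of the identity on $E$. Its kernel is $N={\rm span}\{v\cos\ell x,\,v\sin\ell x\}$, and its range is the orthogonal complement $N^\perp$ of $N$ in $E$ with respect to $(\cdot,\cdot)$. Let $P$ be the orthogonal projection onto $N$.

We perform a Lyapunov--Schmidt reduction \cite[Chapter I]{Kie}. Near $(0,\nu_*)$, the equation $(I-P)G=0$ is solved uniquely by $\eta=z+w(z,\nu)$, with $z\in N$ and $w\in N^\perp$. The map $w$ is analytic, satisfies $w(0,\nu)=0$, and commutes with translations and the reflection. The same then holds for $r(z,\nu):=PG(z+w(z,\nu),\nu)$.

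If $z=sv\cos\ell x$, then $r(z,\nu)$ is even in $x$, so it is a multiple of $v\cos\ell x$. Translation by $\pi/\ell$ shows that this multiple is odd in $s$. Every element of $N$ is a translate of such a $z$, with amplitude $s=:|z|\ge0$. Therefore
\begin{equation}\label{eq:reduced}
r(z,\nu)=h(|z|^2,\nu)\,z
\end{equation}
for an analytic scalar function $h$. Since $P(I-K_{\nu_*})=0$, we have $h(0,\nu_*)=0$ and $\partial_\nu h(0,\nu_*)=-d\neq0$. By the implicit function theorem, the zeros of $h$ near $(0,\nu_*)$ form an analytic graph $\nu=\Gamma(s^2)$. This gives the branch.

To compute $\Gamma'(0)$, set $\nu=\nu_*$ and $z=sv\cos\ell x$, and expand the logarithm. At order $s^2$ we find
\[
w=s^2w_2\cos2\ell x+O(s^3),\qquad(I-M(2\ell))w_2=\tfrac14v^2 .
\]
At order $s^3$, the nonlinear terms contribute $\frac14v^3-\frac12vw_2$ to the coefficient of $\cos\ell x$. Hence $\partial_1h(0,\nu_*)=\ip{\frac14v^3-\frac12vw_2}v$. Dividing by $d$ gives \eqref{eq:direction}.
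\end{proof}

\subsection{The global exchange of stability}

In the last step of the proof we use the following backward uniqueness theorem \cite{BT}; see also \cite[Chapter III, Section 6]{Tem}. Let $S\ge0$ be a self-adjoint operator on a Hilbert space. Suppose that $y\in L^\infty(0,T;D(S^{1/2}))\cap L^2(0,T;D(S))$ satisfies
\[
\norm{\partial_ty+Sy}\le C\norm{(I+S)^{1/2}y}\quad\text{a.e. in }(0,T),\qquad y(T)=0 .
\]
Then $y\equiv0$. Using backward uniqueness to show that stable sets are small is a standard device; see \cite[Chapter 6]{Hen}.

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
By Theorem \ref{thm:global}, we may assume only that $\one$ is the unique stationary state at $\nu_*$.

\textbf{Step 1: All stationary states lie on the branch.} For $\nu$ near $\nu_*$, the stationary states are uniformly bounded in $H^2$. As $\nu\to\nu_*$, any $H^1$ limit point of such states solves $\rho=\Gib\rho$ at $\nu_*$, and so equals $\one$. Hence, given any neighbourhood of $\one$, it contains all stationary states once $|\nu-\nu_*|$ is small enough. Proposition \ref{prop:local} then describes all of them.

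For $\nu>\nu_*$ we have
\begin{equation}\label{eq:unstable}
\mu_\ell\ge\ip{M(\ell)v}v=1+d(\nu-\nu_*)>1 .
\end{equation}
By Lemma \ref{lem:limit}(iii), there is a stationary state with $\F<0$. So $\Gamma(s^2)>\nu_*$ for a sequence of values of $s$ tending to $0$. As $\Gamma$ is analytic, the first non-zero Taylor coefficient of $\Gamma-\nu_*$ is positive. Thus $\Gamma'>0$ on some interval $(0,s_1^2)$, and the branch is supercritical.

We now choose $\delta$ so small that all stationary states with $|\nu-\nu_*|<\delta$ have amplitude less than $s_1$. For $\nu\le\nu_*$ the only stationary state is then $\one$, and Lemma \ref{lem:limit}(ii) gives part 1. For $\nu>\nu_*$ there is exactly one further orbit $\Orb=\Orb_\nu$, on which $\F$ takes a value $\F_*<0$. By Lemma \ref{lem:limit}(ii), every solution converges either to $\one$ or to the set $\Orb$. Since $\F$ decreases along solutions, and does so strictly unless the solution is stationary, the minimisers of $\F$ are the elements of $\Orb$. This proves part 2.

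For the rest of the proof we fix $\nu\in(\nu_*,\nu_*+\delta)$ and allow constants to depend on $\nu$.

\textbf{Step 2: Exponential convergence to one translate.} At a point of $\Orb$, the derivative of \eqref{eq:reduced} with respect to $z$ has rank one, because $h=0$ and $\partial_1h=-\Gamma'\,\partial_\nu h\ne0$ there. In a Lyapunov--Schmidt reduction, the kernel of $D_\eta G$ is isomorphic to that of $D_zr$. So for $\rho^*\in\Orb$, the Fredholm operator $D_\eta G(\rho^*-\one,\nu)$ has a one-dimensional kernel. By translation invariance, this kernel is spanned by $(\rho^*)'$. The operator is therefore bounded below on the $H^1$-orthogonal complement of $(\rho^*)'$, with a constant independent of $\rho^*\in\Orb$.

Let $\rho\in X$ be close to $\Orb$, and let $\rho^*\in\Orb$ be a nearest point in $H^1$. Then $\rho-\rho^*$ lies in this complement. By Taylor's formula, and because $\rho$ is bounded away from zero,
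\[
\norm{\rho-\rho^*}_{H^1}^2\le C\norm{G(\rho-\one,\nu)}_{H^1}^2\le C\,\D(\rho).
\]
The functional $\F$ is smooth on $X$ and has a critical point at $\rho^*$. Hence
\[
0\le\F(\rho)-\F_*\le C\norm{\rho-\rho^*}_{H^1}^2\le C\,\D(\rho).
\]
So $\F-\F_*$ decays exponentially along any solution that approaches $\Orb$. Summing the square root of \eqref{eq:speed} over unit time intervals shows that $\rho(t)$ converges exponentially in $H^{-1}$. Interpolation with the $H^{3/2}$ bound of Lemma \ref{lem:wp} gives exponential convergence in $H^1$.

\textbf{Step 3: The basin of $\Orb$ is open.} A solution converges to $\Orb$ if and only if $\F(\rho(t))<0$ for some $t$. This is an open condition on the initial datum. It holds whenever $\rho^0\ne\one$ and $\F(\rho^0)\le0$, since such a datum either has negative free energy or is not stationary.

\textbf{Step 4: A cone condition near $\one$.} Let $L^2_0$ be the closure of $E$ in $L^2(\T)^n$, and put $Q(\zeta)=((I-K)\zeta,\zeta)$ on $L^2_0$. By \eqref{eq:unstable}, the form $Q$ takes negative values. After decreasing $\delta$, we may assume that $I-K$ is invertible on $L^2_0$. Indeed, $M(k)\to0$ as $k\to\infty$, and the only eigenvalue that equals $1$ at $\nu_*$ is simple and moves with speed $d>0$.

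We claim that there is $\varepsilon>0$ with the following property. If two solutions $\rho$ and $\tilde\rho$ converge to $\one$, and both stay within $\varepsilon$ of $\one$ in $L^\infty$ for $t\ge T$, then
\begin{equation}\label{eq:cone}
Q\big(\rho(T)-\tilde\rho(T)\big)\ge0 .
\end{equation}
To see this, put $\zeta=\rho-\tilde\rho$ and $y=(I-K)\zeta$. By \eqref{eq:rho},
\[
\partial_t\zeta=\Sigma(y'-e)',\qquad e=\zeta\,\big(K(\rho-\one)\big)'+(\tilde\rho-\one)(K\zeta)' .
\]
By \eqref{eq:K}, the invertibility of $I-K$ and Poincar\'e's inequality, we have $\norm e\le C\varepsilon\norm\zeta\le C\varepsilon\norm{y'}$ for $t\ge T$. Hence, for small $\varepsilon$,
\[
\ddt Q(\zeta)=-2(\Sigma y',y'-e)\le0 .
\]
Since $Q(\zeta(t))\to0$, the claim follows.

\textbf{Step 5: The basin of $\Orb$ is dense.} Suppose, to the contrary, that all data in a non-empty open set $U\subset X$ lead to convergence to $\one$. Then $U$ is the union of the relatively closed sets
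\[
U_T=\{\rho^0\in U:\ \norm{\Phi_t(\rho^0)-\one}_\infty\le\varepsilon\text{ for all }t\ge T\},\qquad T\in\mathbb N .
\]
By Baire's theorem, some $U_T$ has an interior point $\rho^0$. For $\zeta^0\in E$, apply \eqref{eq:cone} to the data $\rho^0+s\zeta^0$ and $\rho^0$, divide by $s^2$, and let $s\to0$. We find that $Q\ge0$ on the range of $D\Phi_T(\rho^0)$. As $Q$ is continuous on $L^2_0$ and takes negative values, we reach a contradiction once we show that this range is dense in $L^2_0$.

Let $\varphi^T\in L^2_0$ be orthogonal to the range, and write $\rho(t)=\Phi_t(\rho^0)$. The linearised equation and its adjoint are
\[
\partial_t\zeta=\Sigma\big(\zeta'-\zeta(K\rho)'-\rho(K\zeta)'\big)',\qquad
-\partial_t\varphi=\Sigma\varphi''+\Sigma(K\rho)'\varphi'-\big(K(\Sigma\rho\varphi')\big)' .
\]
Solve the second equation backwards from $\varphi(T)=\varphi^T$. Its lower-order terms are bounded in $L^2$ by $C\norm{\varphi'}$, by \eqref{eq:K} and the boundedness of $\rho$. Since $(\varphi(t),\zeta(t))$ is constant in time, $\varphi(0)$ is orthogonal to $E$. It is therefore a constant vector $a$.

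Constant vectors solve the adjoint equation. We apply backward uniqueness to $\varphi-a$ in reversed time, with $S=-\Sigma\partial_x^2$, on each interval $[0,T']$ with $T'<T$. This gives $\varphi\equiv a$. As $\varphi^T$ has zero mean, $\varphi^T=0$. So the range is dense, and part 3 is proved.
\end{proof}

\section{The top-hat kernel}\label{sec:tophat}

\begin{proof}[Proof of Corollary \ref{cor:tophat}]
Let $\theta=2\pi R/L$. Then $\widehat W(k)=-\sin(k\theta)/(2\pi kR)$, and so
\[
M(k)=\frac{\sin k\theta}{k\sin\theta}\,\frac A{\alpha^*},\qquad\mu_1=\frac{\lambda_+}{\alpha^*} .
\]
It follows that $k\mu_k^+\le\mu_1s_k$, where $s_k=|\sin k\theta|/\sin\theta$ in case (a) and $s_k=(\sin k\theta)^+/\sin\theta$ in case (b). In both cases $s_1=1$. We show that $s_k+s_{k+1}\le2$ for all $k$.

In case (a), $\theta\in[\pi/3,2\pi/3]$, so $\sin\frac\theta2$ and $\cos\frac\theta2$ are both at least $\frac12$. Hence
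\[
|\sin k\theta|+|\sin(k+1)\theta|=\max_\pm|\sin(k+1)\theta\pm\sin k\theta|\le2\max\{\cos\tfrac\theta2,\sin\tfrac\theta2\}\le2\sin\theta .
\]
In case (b), $\theta\in[\pi/3,5\pi/6]$. If one of $s_k$ and $s_{k+1}$ vanishes, their sum is at most $1/\sin\theta\le2$. Otherwise it is at most $2\cos\frac\theta2/\sin\theta=1/\sin\frac\theta2\le2$.

Grouping the terms in consecutive pairs, and leaving out $s_1$ when $m$ is odd, we obtain $\sum_{k\le m}s_k\le m$. Thus $\kappa=\mu_1$. The assertions under (a) and (b) now follow from Theorems \ref{thm:global} and \ref{thm:exchange} and the first item of Remark \ref{rem:exchange}.

Finally, let $R<L/6$, so that $\frac12<\cos\theta<1$. Take $A=\frac12\left(\begin{smallmatrix}\alpha^*&\nu\\ \nu&\alpha^*\end{smallmatrix}\right)$, with $\nu$ near $\nu_*=\alpha^*$. Then $\lambda_+=(\alpha^*+\nu)/2$, with eigenvector $v$ parallel to $(1,1)$. Since $|\sin k\theta|<k\sin\theta$ for $k\ge2$, the point $\nu_*$ is a simple bifurcation point with $\ell=1$. At $\nu_*$ we have $M(2)v^2=\cos\theta\,v^2$. By \eqref{eq:direction}, $\Gamma'(0)$ has the sign of $2-(1-\cos\theta)^{-1}$, which is negative. So there are non-homogeneous stationary states with $\nu<\nu_*$, that is, with $\lambda_+<\alpha^*$.
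\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:wp}}

\textbf{Step 1: Local theory.} Write \eqref{eq:rho} as $\partial_t\rho=\Sigma\rho''+\mathcal N(\rho)$, where $\mathcal N(\rho)=-\Sigma(\rho(K\rho)')'$. By \eqref{eq:K}, $\mathcal N$ is a bounded quadratic map from $H^{s+1}$ to $H^s$ for every integer $s\ge0$, and
\begin{equation}\label{eq:N}
\norm{\mathcal N(\rho)}\le C\norm\rho_\infty\norm{\rho'} .
\end{equation}
The theory of semilinear parabolic equations \cite[Chapter 3]{Hen} gives a unique maximal solution in $H^1$. It depends smoothly on the datum, is smooth for $t>0$, and can be continued as long as its $H^1$ norm is bounded.

The masses are conserved. The solution is positive for a short time by continuity. It stays positive by the maximum principle, since for $t>0$ each $\rho_i$ solves a linear parabolic equation with smooth coefficients.

\textbf{Step 2: The $L^2$ bound.} Assume that the entropy is bounded, and let constants depend on this bound. We use a truncation argument as in \cite{BHN}. For $N>1$, let $w=(\rho_i-N)^+$. Then $\norm w_1\le C/\log N$. Since $\int\rho_i=1$, the function $w$ vanishes somewhere, and so
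\[
\norm w_\infty^{3/2}\le C\int w^{1/2}|w'|\le C\norm w_1^{1/2}\norm{w'}_2 .
\]
Hence $\norm w_4^4\le\norm w_\infty^3\norm w_1\le C\norm w_1^2\norm{w'}_2^2$. Taking $N$ large, we find that for every $\varepsilon>0$,
\[
\norm\rho_4^2\le\varepsilon\norm{\rho'}+C_\varepsilon .
\]
Testing \eqref{eq:rho} with $\rho$, and using \eqref{eq:K} with $r=4$, gives
\[
\ddt\norm\rho^2+2c\norm{\rho'}^2\le C\norm{\rho'}\norm\rho_4^2\le c\norm{\rho'}^2+C .
\]
By Poincar\'e's inequality, $\norm{\rho(t)}$ is bounded uniformly in time.

\textbf{Step 3: Higher bounds.} Now let constants depend on the $L^2$ bound as well. Interpolation gives $\norm{\rho'}^2\le C\norm{\rho''}$ and $\norm\rho_\infty\le C(1+\norm{\rho''}^{1/4})$. Testing \eqref{eq:rho} with $-\rho''$ and using \eqref{eq:N}, we obtain
\[
\ddt\norm{\rho'}^2+2c\norm{\rho''}^2\le C\norm{\mathcal N(\rho)}^2\le C\big(1+\norm{\rho''}^{3/2}\big)\le c\norm{\rho''}^2+C .
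\]
So $\rho$ is uniformly bounded in $H^1$, and hence global. Finally, the heat semigroup maps $L^2$ to $H^{3/2}$ with norm $O(t^{-3/4})$ for $0<t\le1$. Duhamel's formula on $[t-1,t]$, together with \eqref{eq:N}, then bounds $\norm{\rho(t)}_{H^{3/2}}$ uniformly for $t\ge1$. \qed

\end{document}
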